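\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\LG}{\mathfrak{g}}
\newcommand{\LGL}{\mathfrak{gl}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{On the Higher Order Cohomology of\\ Infinite--Dimensional Unitary Groups}
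\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herbst and Neeb determined the finitely supported weights $\lambda$ for which the Schatten unitary group $U_p(\SH)$ has nonzero first cohomology with values in the highest weight module $\SH_\lambda$. We solve this problem in every degree $n\geq 1$, for the differentiable cohomology of these Banach--Lie groups. For $p=1$ and any bounded weight, the space $H^n(U_1(\SH),\SH_\lambda)$ is nonzero exactly when $n<\sum_j|\lambda_j|<\infty$. For $1<p<\infty$ and $n\geq2$, the space $H^n(U_p(\SH),\SH_\lambda)$ vanishes only for the identical representation and its dual. We also compute the cohomology of the connected unitary group $G$ of any $C^*$-algebra without tracial states, with values in any norm-continuous unitary representation $V$: it is the singular cohomology of the classifying space $BG$ with coefficients in $V^G$. In particular, the full unitary group $U(\SH)$ has no cohomology in positive degrees with such coefficients, just like a compact group.
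\end{abstract}

{\bf Key words:} Differentiable group cohomology, Lie algebra cohomology, unitary representation, Banach--Lie group, Schatten class, $C^*$-algebra

\section{Introduction}

To a norm-continuous unitary representation $(\pi,V)$ of a Banach--Lie group $G$ one associates the \textit{differentiable cohomology spaces} $H^n(G,V)$ (cf.\ \cite{Br00} and Section \ref{sec:prelim}). The space $H^0(G,V)$ consists of the fixed vectors, $H^1(G,V)$ is the space of continuous 1-cocycles modulo coboundaries, and $H^2(G,V)$ classifies the Lie group extensions of $G$ by $V$.

For compact groups, the cohomology vanishes in all positive degrees. For semisimple Lie groups, the irreducible unitary representations with nonzero cohomology and the degrees in which it occurs are known (\cite{BW00}, \cite{VZ84}). Vanishing in a range of degrees is studied as a higher form of Kazhdan's property (T) (\cite{BS23}). This theory rests on Haar measure and on the Casimir operator, and neither is available in infinite dimensions.

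Let $\SH=\ell^2(\N,\C)$, let $\SB_p=\SB_p(\SH)$ be the $p$th Schatten ideal, and put $U_p(\SH):=U(\SH)\cap(\1+\SB_p)$. Here $\SB_\infty$ is the ideal of compact operators. We consider the Banach--Lie groups
\[U_1(\SH)\subset U_p(\SH)\subset U_\infty(\SH)\subset U(\SH).\]
Every bounded weight $\lambda\in\Z^\N$ defines a norm-continuous irreducible representation $\SH_\lambda$ of $U_1(\SH)$. It extends to the larger groups if $|\lambda|:=\sum_j|\lambda_j|$ is finite (\cite{Ne98}; see also \cite{Ne14}).

The first cohomology was studied by Herbst and Neeb \cite{HN16}. For $p<\infty$ and $|\lambda|<\infty$, they proved that $H^1(U_p(\SH),\SH_\lambda)\neq\{0\}$ if and only if $|\lambda|\geq2$. They left open the case of bounded weights with infinite support. They also observed that $U_\infty(\SH)$ and $U(\SH)$ have no first cohomology, because these groups are bounded. For related results on affine isometric actions, see \cite{Pe18} and \cite{ADM22}. The study of the scalar cohomology of the Lie algebras $\SB_p$ goes back to de la Harpe \cite[Ch.~IV]{dlH72}, and their central extensions are treated in \cite{Ne02}. We do not know of an earlier computation for these groups in degrees $n\geq2$ with nontrivial unitary coefficients. Our main results are the following.

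\begin{description}
\item[Theorem \ref{thm:main}:] Let $n\geq1$. For every bounded weight $\lambda$,
\[H^n(U_1(\SH),\SH_\lambda)\neq\{0\}\quad\Longleftrightarrow\quad n<|\lambda|<\infty.\]
For $1<p<\infty$ and $|\lambda|<\infty$, the space $H^n(U_p(\SH),\SH_\lambda)$ vanishes if and only if either $|\lambda|=1$, or $\lambda=0$ and $n=1$.
\item[Theorem \ref{thm:cstar}:] Let $G$ be the identity component of the unitary group of a $C^*$-algebra without tracial states. For every norm-continuous unitary representation $V$ of $G$ and every $n\geq 0$,
\[H^n(G,V)\cong H^n_{\sing}(BG,V^G).\]
In particular, $H^n(U(\SH),V)=\{0\}$ for $n\geq1$, and the cohomology of $U_\infty(\SH)$ is the tensor product of the space of fixed vectors with the polynomial algebra on the Chern classes.
\end{description}

The threshold $|\lambda|\geq2$ of \cite{HN16} is thus the first of an infinite sequence, and the second cohomology already separates $p=1$ from $p>1$. For the tensor powers of $\SH$, we compute the cohomology of $U_1(\SH)$ by an explicit finite complex (Theorem \ref{thm:vanish}). We also show that the continuous scalar cohomology of the Lie algebra $\SB_1$ is the exterior algebra on the classical trace forms (Proposition \ref{prop:scalar}). Theorem \ref{thm:cstar} requires no classification of representations. It applies, for instance, to the nonseparable representations of $U(\SH)$ that come from the Calkin algebra.

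The closest predecessors of Theorem \ref{thm:cstar} are two vanishing theorems. De la Harpe and McDuff \cite{HM83} showed that the discrete group $U(\SH)$ is acyclic with trivial coefficients. Christensen and Sinclair \cite{CS89} showed that the Hochschild groups $H^n(A,A^*)$ vanish for $C^*$-algebras without bounded traces. Our proof in Section \ref{sec:cstar} starts from the fact that a cochain with values in a Hilbert space must be small on one of several orthogonal corners of the algebra. By iteration, every cocycle becomes a coboundary on a corner. A spectral sequence of the kind used in homological stability then recovers the whole algebra from its corners.

For the Schatten classes, we enlarge a Hilbert tensor product by allowing the operator norm in some of its factors. In Section \ref{sec:contraction}, an approximate homotopy removes such factors without changing the cohomology. This homotopy takes the place of the Casimir operator. It is modelled on the splitting which makes $\SB_1$ a biprojective Banach algebra (cf.\ \cite{He89}). The enlarged modules form a complex of length $|\lambda|$, and this gives the vanishing theorem for $U_1(\SH)$ in Section \ref{sec:vanish}. In Section \ref{sec:nonvanish}, we obtain nontrivial classes in all remaining degrees from finite-dimensional estimates. The passage from Lie algebras to groups follows an argument of Bott \cite{Bo73} and is carried out in Appendix \ref{sec:app}.

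Two problems are not addressed here: the case of $C^*$-algebras with traces, and the cohomology defined by merely continuous cochains in degrees $n\geq2$.

\section{Notation, terminology and preliminaries}\label{sec:prelim}

A \textit{module} of a Banach--Lie group $G$ is a complex Banach space $V$ with a norm-continuous, hence smooth, homomorphism $G\to \mathrm{GL}(V)$. We write $(e_\alpha)$ for the standard basis of $\SH$ and $(e_\alpha^*)$ for the dual basis. For $u\in\SH$ and $\phi\in\SH^*$, the operator $u\otimes\phi$ is $\phi(\cdot)u$. Since $\SB_1$ is the projective tensor product of $\SH$ and $\SH^*$, bounded bilinear maps on $\SH\times\SH^*$ correspond isometrically to bounded linear maps on $\SB_1$.

\subsection{Lie algebra cohomology}

For a Banach--Lie algebra $\LG$ and a Banach module $V$, let $C^n(\LG,V)$ be the Banach space of bounded alternating $n$-linear maps $\LG^n\to V$. The cohomology of the differential
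\[d\omega(X_0,\ldots,X_n)=\sum_i(-1)^iX_i\,\omega(\ldots\widehat{X_i}\ldots)+\sum_{i<j}(-1)^{i+j}\omega([X_i,X_j],\ldots\widehat{X_i}\ldots\widehat{X_j}\ldots)\]
is denoted by $H^n(\LG,V)$. We never pass to the closure of the space of coboundaries. The natural action $L_X$ of $X\in\LG$ on cochains satisfies Cartan's formula
\begin{equation}\label{cartan}L_X=d\,i_X+i_Xd,\end{equation}
where $i_X$ inserts $X$ as the first argument. Complexifying $\LG$ does not change the cohomology. We therefore replace the Lie algebra of $U_p(\SH)$ by $\SB_p$, and the unitary Lie algebra of a $C^*$-algebra $A$ by $A$. From now on, $H^n(A,V)$ always means Lie algebra cohomology for the commutator bracket.

\subsection{Group cohomology}

Let $EG_r:=G^{r+1}$ and $BG_r:=G\backslash EG_r\cong G^r$ be the usual simplicial manifolds, with projection $\kappa:EG_\bullet\to BG_\bullet$. A module $V$ defines a sheaf $\SV$ on $BG_\bullet$. Its sections over an open set $O\subseteq BG_r$ are the smooth equivariant maps $\kappa^{-1}(O)\to V$, which may be identified with the smooth maps $O\to V$. Following \cite{Br00}, we put
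\[H^n(G,V):=H^n(BG_\bullet,\SV).\]
For a bounded complex of modules, the same symbol denotes hypercohomology. A short exact sequence of modules which splits as a sequence of Banach spaces gives an exact sequence of sheaves.

For every sheaf $\mathcal F$ on $BG_\bullet$, there is a spectral sequence (\cite[\S5.2]{De74})
\begin{equation}\label{simplicial}E_1^{r,j}=H^j(BG_r,\mathcal F)\Longrightarrow H^{r+j}(BG_\bullet,\mathcal F).\end{equation}
For $\mathcal F=\SV$, the row $j=0$ is the complex of smooth cochains $G^r\to V$ with the usual coboundary $\delta$. Hence every smooth cocycle has a class in $H^n(G,V)$. As $BG_0$ is a point, $H^1(G,V)$ consists of the smooth 1-cocycles modulo coboundaries. Continuous 1-cocycles are automatically smooth, so this is the space studied in \cite{HN16}. For a compact Lie group, partitions of unity and Haar measure show that $H^n(G,V)=\{0\}$ for $n\geq1$.

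The van Est differentiation map
\[Df(X_1,\ldots,X_n):=\sum_{\sigma\in S_n}\sgn(\sigma)\,\partial_{t_1}\cdots\partial_{t_n}\big|_{t=0}\,f\big(\exp t_1X_{\sigma(1)},\ldots,\exp t_nX_{\sigma(n)}\big)\]
is defined on germs of smooth cochains at the identity and satisfies $D\delta=dD$ (cf.\ \cite[App.~B]{Ne04}). Passing to the stalks of $\SV$ at the base points maps $H^n(G,V)$ to the cohomology of the complex of germs. Hence, for a smooth cocycle $f$,
\begin{equation}\label{germ}[f]=0\text{ in }H^n(G,V)\quad\Longrightarrow\quad Df\in dC^{n-1}(\LG,V).\end{equation}

For connected $G$, Theorem \ref{thm:ss} provides a natural spectral sequence
\begin{equation}\label{vanest}E_2^{r,s}=H^r_{\sing}\big(BG,H^s(\LG,V)\big)\Longrightarrow H^{r+s}(G,V).\end{equation}
It has the following immediate consequences.

\begin{lem}\label{lem:transfer}
Let $G$ be a connected Banach--Lie group.
\begin{enumerate}[i)]
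\item A morphism of modules which induces an isomorphism on $H^*(\LG,\cdot)$ induces one on $H^*(G,\cdot)$.
\item If $H^s(\LG,V)=\{0\}$ for all $s\geq1$, then $H^*(G,V)\cong H^*_{\sing}(BG,V^G)$.
\end{enumerate}
\end{lem}

We also use two facts from topology. The group $U(\SH)$ is contractible (\cite{Ku65}). For $1\leq p\leq\infty$, the inclusion of $U(\infty)=\varinjlim U(N)$ into $U_p(\SH)$ is a homotopy equivalence (\cite{Pa65}).

\subsection{Highest weight representations}\label{sec:hw}

We need the following facts from \cite{Ne98} and \cite[Sections 4, 7]{HN16}. For bounded $\lambda$, the module $\SH_\lambda$ is the closed span of weight vectors for the diagonal matrices, and each of its weights differs from $\lambda$ in only finitely many entries.

If $|\lambda|<\infty$, then $\SH_\lambda$ is a nonzero submodule of a Hilbert tensor product of $|\lambda|$ factors, each equal to $\SH$ or $\SH^*$. It is the image of an element of $\C[\Gamma]$, where $\Gamma$ is the finite group permuting factors of the same kind. The orthogonal projection $P_\lambda$ onto $\SH_\lambda$ is therefore given by a nonzero projection in the finite-dimensional $C^*$-algebra $\C[\Gamma]$. In particular, its coefficient $c_\lambda$ at the identity of $\Gamma$ is positive.

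\section{Unitary groups of $C^*$-algebras without traces}\label{sec:cstar}

In this section, we prove Theorem \ref{thm:cstar}. Most of the work concerns a properly infinite von Neumann algebra $M$. A \textit{unitary module} is a Hilbert space $V$ with a bounded Lie algebra homomorphism $\pi:M\to\SB(V)$ satisfying $\pi(x^*)=\pi(x)^*$. We do not assume that $\pi$ or the cochains are normal.

We call a projection $e\in M$ \textit{large} if it is equivalent to $\1$. In that case $eMe\cong M$. Every projection above a large one is large, and every large projection is the sum of an infinite orthogonal sequence of large projections. If $e$, $\1-e$, $f$ and $\1-f$ are large, then $e$ and $f$ are unitarily conjugate (cf.\ \cite[Section V.1]{Ta79}). Every unitary in $M$ has the form $\exp x$ with $x^*=-x$ and $\|x\|\leq4$. We write $\omega|_e$ for the restriction of a cochain to $eMe$.

\begin{lem}\label{lem:square}
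Let $(e_i)$ be mutually orthogonal projections and $\omega\in C^n(M,V)$ with $n\geq1$. Then $\sum_i\|\omega|_{e_i}\|^2\leq\|\omega\|^2$.
\end{lem}

\begin{proof}
We may assume that the family is finite. Choose contractions $x_{ij}\in e_iMe_i$ for $j=1,\ldots,n$, and independent random signs $\eps_{ij}$. The elements $y_j:=\sum_i\eps_{ij}x_{ij}$ are contractions, so
\[\|\omega\|^2\geq\mathbb E\|\omega(y_1,\ldots,y_n)\|^2=\sum_{i_1,\ldots,i_n}\|\omega(x_{i_11},\ldots,x_{i_nn})\|^2\geq\sum_i\|\omega(x_{i1},\ldots,x_{in})\|^2.\qedhere\]
\end{proof}

\begin{lem}\label{lem:corner}
If $e$ and $\1-e$ are large and $n\geq1$, then the restriction map $H^n(M,V)\to H^n(eMe,V)$ is zero.
\end{lem}

\begin{proof}
Let $\omega$ be a cocycle. We first show that
\begin{equation}\label{half}\omega|_e=db+\omega'\quad\text{with}\quad\|b\|\leq4\|\omega\|,\quad\|\omega'\|\leq\tfrac12\|\omega\|.\end{equation}
By Lemma \ref{lem:square}, one of any four orthogonal large projections, say $f$, satisfies $\|\omega|_f\|\leq\frac12\|\omega\|$. Choose a unitary $u=\exp x$ with $u^*eu=f$, where $x^*=-x$ and $\|x\|\leq4$. The operators $\exp(tL_x)$ are isometries, and
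\[(\exp(L_x)\omega)(y_1,\ldots,y_n)=\exp(\pi(x))\,\omega(u^*y_1u,\ldots,u^*y_nu).\]
So $\omega':=(\exp(L_x)\omega)|_e$ has norm $\|\omega|_f\|$. By \eqref{cartan}, we have $\exp(L_x)\omega-\omega=d\int_0^1i_x\exp(tL_x)\omega\,dt$. This proves \eqref{half}.

Now write $\1-e=\sum_{m\geq1}q_m$ with large $q_m$, and put $f_m:=\1-q_1-\cdots-q_m$. Both $f_m$ and $q_m$ are large in $f_{m-1}Mf_{m-1}$. Starting with $\omega_0:=\omega$, we apply \eqref{half} in these algebras one after another. We obtain cocycles $\omega_m$ and cochains $b_m$ on $f_mMf_m$ with
\[\omega_{m-1}|_{f_m}=db_m+\omega_m,\qquad\|\omega_m\|\leq2^{-m}\|\omega\|,\qquad\|b_m\|\leq2^{3-m}\|\omega\|.\]
Since $e\leq f_m$ for all $m$, it follows that $\omega|_e=d\big(\sum_mb_m|_e\big)$.
\end{proof}

Let $P_e$ denote the orthogonal projection of $V$ onto the space of vectors annihilated by $\pi(eMe)$.

\begin{lem}\label{lem:fixed}
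If $e$ and $f$ are orthogonal large projections, then $P_eP_f=P_fP_e=P_{e+f}$.
\end{lem}

\begin{proof}
The self-adjoint sets $\pi(eMe)$ and $\pi(fMf)$ commute, hence so do $P_e$ and $P_f$. It remains to show that a vector $v$ annihilated by both sets is annihilated by $\pi(eMf)$ and $\pi(fMe)$. Split $e=e'+e''$ and $f=f'+f''$ into large projections. By symmetry, it suffices to consider $x\in e'Mf'$.

Choose infinite orthogonal sequences of large projections $e_i\leq e$ and $f_i\leq f$. There are unitaries $u_i=\exp z_i$, with skew-adjoint $z_i\in eMe+fMf$, such that $u_ie'u_i^*=e_i$ and $u_if'u_i^*=f_i$. Since $\exp\pi(z_i)$ fixes $v$, we have $\|\pi(u_ixu_i^*)v\|=\|\pi(x)v\|$ for all $i$. Lemma \ref{lem:square}, applied to the cochain $y\mapsto\pi(y)v$ and the projections $e_i+f_i$, forces $\pi(x)v=0$.
\end{proof}

\begin{propo}\label{prop:vn}
For every unitary module $V$ and every $n\geq1$, we have $H^n(M,V)=\{0\}$.
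\end{propo}

\begin{proof}
We argue by induction on $n$, simultaneously for all $V$. Put $N:=2n+1$ and write $\1=e_1+\cdots+e_N$ with large $e_i$. For $T\subseteq[N]:=\{1,\ldots,N\}$, let $M_T$ be the corner of the projection $\sum_{i\notin T}e_i$. Thus $M_\emptyset=M$, and $M_T\cong M$ whenever $T\neq[N]$. Consider the double complex
\[K^{r,s}:=\bigoplus_{|T|=r}C^s(M_T,V),\qquad r,s\geq0,\]
whose horizontal differential is the alternating sum of the restriction maps.

The rows with $s\leq n$ are exact. To see this, decompose an $s$-linear map into its restrictions to the products $e_{i_1}Me_{j_1}\times\cdots\times e_{i_s}Me_{j_s}$. Let $\Sigma$ be the set of indices in one such product. The corresponding component occurs precisely for $T\subseteq[N]\setminus\Sigma$. As $|\Sigma|\leq2s<N$, it contributes the augmented cochain complex of a nonempty simplex, which is exact. The alternating maps form a direct summand of this complex of multilinear maps. It follows that $H^n(\Tot K)=\{0\}$.

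The other spectral sequence of $K$ starts with
\[E_1^{r,s}=\bigoplus_{|T|=r}H^s(M_T,V).\]
It suffices to show that all differentials vanish on $E_1^{0,n}=H^n(M,V)$. The first one vanishes by Lemma \ref{lem:corner}. For $2\leq r\leq n$, the target $E_r^{r,n+1-r}$ is zero by induction. The last possible target is a subquotient of $E_2^{n+1,0}$.

By Lemma \ref{lem:fixed}, the space $H^0(M_T,V)$ is the range of $\prod_{i\notin T}P_{e_i}$. Decompose $V$ into the joint eigenspaces $V_\Sigma$ of the $P_{e_i}$, where $\Sigma$ is the set of indices with eigenvalue $0$. Then $V_\Sigma$ occurs in the row $E_1^{\bullet,0}$ precisely for $T\supseteq\Sigma$. Its contribution is exact if $\Sigma\neq[N]$, and is concentrated in degree $N$ otherwise. Since $n+1<N$, we obtain $E_2^{n+1,0}=\{0\}$.
\end{proof}

For a $C^*$-algebra $A$, let $U(A)$ be the group of unitaries in $\1+A$, where a unit is adjoined if necessary. Let $U(A)_0$ be its identity component in the norm topology.

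\begin{theo}\label{thm:cstar}
Let $A$ be a $C^*$-algebra without tracial states, and let $V$ be a norm-continuous unitary representation of $G:=U(A)_0$. Then $H^n(A,V)=\{0\}$ for all $n\geq1$, and
\[H^n(G,V)\cong H^n_{\sing}(BG,V^G)\quad\text{for all }n\geq0.\]
\end{theo}

\begin{proof}
The von Neumann algebra $M:=A^{**}$ has no normal tracial state, so it is properly infinite. The derived representation $A\to\SB(V)$ extends to a weak$^*$-continuous linear map on $M$. Multiplication is separately weak$^*$-continuous, so this extension makes $V$ a unitary module for $M$.

By \cite[Thm.~2.3]{JKR72}, applied in the universal representation, every bounded multilinear map from $A^n$ to a dual Banach space has a unique bounded, separately weak$^*$-continuous extension to $M^n$. By uniqueness, the extension of a cocycle is alternating and is again a cocycle. It is a coboundary by Proposition \ref{prop:vn}, hence so is its restriction to $A$. The assertion on $G$ follows from Lemma \ref{lem:transfer}.
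\end{proof}

The hypothesis is necessary for the first assertion, since a tracial state is a nonzero element of $H^1(A,\C)$. Taking $A=\SB(\SH)$ and $A=\SB_\infty$, we obtain the following corollary.

\begin{cor}\label{cor:full}
For every norm-continuous unitary representation $V$ of the respective group,
\[H^n(U(\SH),V)=\{0\}\ \text{ for }n\geq1,\qquad H^*(U_\infty(\SH),V)\cong\C[c_1,c_2,\ldots]\otimes V^{U_\infty(\SH)},\]
where the Chern class $c_j$ has degree $2j$.
\end{cor}

\section{Removing a factor from a tensor product}\label{sec:contraction}

This section prepares the vanishing theorems for the Schatten unitary groups. Throughout, $1\leq p<\infty$, $G=U_p(\SH)$ and $\LG=\SB_p$.

Let $I$ be a finite set, whose elements we call \textit{slots}. For each $i\in I$, let $\SH_i$ be either $\SH$ or $\SH^*$. For $I'\subseteq I$, we write $\ST_{I'}$ for the Hilbert tensor product of the $\SH_i$ with $i\in I'$, so that $\ST_\emptyset=\C$. Let $Z$ be a Banach space with trivial action.

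\begin{define}
For $S\subseteq I$, let $\ST_I^S(Z)$ be the Banach space of bounded multilinear maps
\[\prod_{i\in S}\SH_i^*\times\ST_{I\setminus S}^*\to Z,\]
with norm $\|\cdot\|_S$. We omit $Z$ if $Z=\C$. In particular, $\ST_I^\emptyset=\ST_I$.
\end{define}

For $S\subseteq S'$, there is a contractive inclusion $\ST_I^S(Z)\subseteq\ST_I^{S'}(Z)$. It is an equality if $|I\setminus S|\leq1$. An operator $A$ on $\SH_i$ acts in slot $i$ by an operator $A_i$ of norm at most $\|A\|$. Letting $G$ act in all slots, we obtain modules.

For $u\in\SH_i$, let $m_i(u):\ST_{I\setminus\{i\}}^{S\setminus\{i\}}(Z)\to\ST_I^S(Z)$ insert $u$ in slot $i$. For $\phi\in\SH_i^*$, let $r_i(\phi)$ be the map in the opposite direction which evaluates slot $i$ at $\phi$. Whether or not $i\in S$, these maps have norms at most $\|u\|$ and $\|\phi\|$. In both cases, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}\Big\|\sum_\alpha m_i(u_\alpha)w_\alpha\Big\|_S\leq\Big(\sum_\alpha\|w_\alpha\|^2\Big)^{1/2}\quad\text{for orthonormal }u_\alpha.\end{equation}
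A rank one operator $u\otimes\phi$ acts in slot $i$ as $m_i(u)r_i(\phi)$. Hence a trace class operator $A$ satisfies
\begin{equation}\label{smoothing}\|A_ia\|_{S\setminus\{i\}}\leq\|A\|_1\|a\|_S.\end{equation}

\begin{propo}\label{prop:contraction}
Let $s\in S$, and let $J$ be the set of slots $j$ with $\SH_j=\SH_s^*$. Put
\[V:=\ST_I^S(Z),\qquad W_j:=\ST_{I\setminus\{s,j\}}^{S\setminus\{s,j\}}(Z),\qquad V':=\bigoplus_{j\in J}W_j.\]
Let $\theta_j:W_j\to V$ insert the identity tensor in the slots $s$ and $j$. Then the module morphism $\theta:=\sum_j\theta_j:V'\to V$ induces isomorphisms on $H^*(\LG,\cdot)$ and on $H^*(G,\cdot)$.
\end{propo}

\begin{proof}
By Lemma \ref{lem:transfer}, it suffices to treat $\LG$. The automorphism $X\mapsto-X^\top$ exchanges the modules $\SH$ and $\SH^*$, so we may assume that $\SH_s^*=\SH$. Then $V$ is the space of bounded linear maps from $\SH$ to $W:=\ST_{I\setminus\{s\}}^{S\setminus\{s\}}(Z)$, and
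\[(Xa)(v)=X(a(v))-a(Xv),\qquad(\theta_jw)(v)=m_j(v)w.\]
For $N\in\N$, put $\tau:=\frac1N\sum_{\alpha\leq N}e_\alpha\otimes e_\alpha^*$. H\"older's inequality gives
\begin{equation}\label{central}\|[X,\tau]\|_1\leq2N^{-1/p}\|X\|_p.\end{equation}
We define contractions $\rho_j:V\to W_j$ and $h:C^{n+1}(\LG,V)\to C^n(\LG,V)$ by
\begin{align*}
\rho_j(a)&:=\frac1N\sum_{\alpha\leq N}r_j(e_\alpha^*)\,a(e_\alpha),\\
(h\omega)(X_1,\ldots,X_n)(v)&:=\frac1N\sum_{\alpha\leq N}\omega(v\otimes e_\alpha^*,X_1,\ldots,X_n)(e_\alpha).
\end{align*}
Put $\rho:=(\rho_j)_{j\in J}$, and let $\theta$ and $\rho$ act on the values of cochains. We claim that, in each fixed degree and in operator norm as $N\to\infty$,
\begin{equation}\label{three}\rho\theta=\1+o(1),\qquad d\rho-\rho d=o(1),\qquad dh+hd=\theta\rho-\1+o(1).\end{equation}

We have $\rho_j\theta_j=\1$. For $j\neq j'$, the operator $\rho_j\theta_{j'}=\frac1N\sum_\alpha m_{j'}(e_\alpha)r_j(e_\alpha^*)$ has norm at most $N^{-1/2}$ by \eqref{cs}. This proves the first relation.

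For $a\in V$, the bilinear map $(u,\phi)\mapsto r_j(\phi)a(u)$ defines a linear map $\tilde a:\SB_1\to W_j$ with $\|\tilde a\|\leq\|a\|$. We have $X\rho_j(a)-\rho_j(Xa)=\tilde a([X,\tau])$. So the second relation follows from \eqref{central}.

For the third, fix $\omega\in C^n(\LG,V)$, elements $X_1,\ldots,X_n\in\LG$ and $v\in\SH$. Put $Y_\alpha:=v\otimes e_\alpha^*$ and $a:=\omega(X_1,\ldots,X_n)$. Write $\omega_l(Y)$ for the value of $\omega$ when $X_l$ is replaced by $Y$. In the expansion of $dh+hd$, the terms containing a bracket $[X_l,X_{l'}]$ cancel. So do the terms in which $X_l$ acts on $W$, and the terms $\omega_l(X_lY_\alpha)(e_\alpha)$. Since $Y_\alpha e_\alpha=v$, we are left with
\begin{align*}
((dh+hd)\omega)(X_1,\ldots,X_n)(v)=&-a(v)+\frac1N\sum_\alpha Y_\alpha(a(e_\alpha))\\
&+\frac1N\sum_{l,\alpha}\Big(\omega_l(Y_\alpha)(X_le_\alpha)-\omega_l(Y_\alpha X_l)(e_\alpha)\Big).
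\end{align*}
The second line equals $\sum_lB_l([X_l,\tau])$, where $B_l:\SB_1\to W$ is given by $B_l(u\otimes\phi):=\omega_l(v\otimes\phi)(u)$. By \eqref{central}, its norm is at most $2nN^{-1/p}\|\omega\|\|v\|\prod_l\|X_l\|_p$.

In the first line, $Y_\alpha$ acts on $W$ slot by slot. A slot $j\in J$ contributes $(\theta_j\rho_ja)(v)$. Any other slot $j$ contributes $-\frac1N\sum_\alpha m_j(e_\alpha^*)r_j(v)a(e_\alpha)$, whose norm is at most $N^{-1/2}\|a\|\|v\|$ by \eqref{cs}. This completes the proof of \eqref{three}.

The mapping cone of $\theta$ is $K^n:=C^{n+1}(\LG,V')\oplus C^n(\LG,V)$, with differential $\partial(x,y)=(-dx,\theta x+dy)$. Put $\Psi(x,y):=(\rho y,-hy)$. By \eqref{three}, the chain map $\Phi:=\partial\Psi+\Psi\partial$ differs by $o(1)$ from
\[(x,y)\mapsto(x,y-h\theta x).\]
The inverse of this last operator is bounded independently of $N$. Given $n$, we can therefore choose $N$ such that $\Phi$ is invertible on $K^n$ and $K^{n+1}$. If $z\in K^n$ is a cocycle, then so is $\Phi^{-1}z$, and $z=\partial\Psi\Phi^{-1}z$. Hence the cone is exact.
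\end{proof}

Repeating this step until $S$ is empty, we obtain the following statements.

\begin{cor}\label{cor:contraction}
\begin{enumerate}[i)]
\item $H^*(G,\ST_I^S)$ is a finite, possibly empty, direct sum of spaces $H^*(G,\ST_{I'})$ with $I'\subseteq I\setminus S$.
\item If all $\SH_i$ are equal and $S\neq\emptyset$, then $H^*(G,\ST_I^S)=\{0\}$. In particular, $H^*(G,\SH)$ and $H^*(G,\SH^*)$ vanish.
\item If $V$ is a direct summand of the module $\ST_I^I(Z)$, then the inclusion $V^\LG\to V$ induces an isomorphism on $H^*(\LG,\cdot)$. The space $\ST_I^I(Z)^\LG$ is a direct sum of copies of $Z$, one for each way of pairing all slots into pairs of mutually dual spaces.
\end{enumerate}
\end{cor}

\begin{proof}
Only iii) needs a comment. For $S=I$, the iteration ends with a morphism from the stated sum of copies of $Z$ to $\ST_I^I(Z)$, which induces an isomorphism in cohomology. In degree $0$, this says that it is a bijection onto the invariants. The first assertion then passes to direct summands.
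\end{proof}

\section{Vanishing theorems for $U_1(\SH)$}\label{sec:vanish}

Now let $G=U_1(\SH)$ and $\LG=\SB_1$. We treat trivial modules first, then finite tensor products, and finally weights of infinite support.

Let $\Lambda^s\subseteq C^s(\LG,\C)$ be the space of invariant cochains. For a trivial module $Z$, the module $C^s(\LG,Z)$ is a direct summand of $\ST_I^I(Z)$, where $I$ has $s$ slots of each kind. By Corollary \ref{cor:contraction}, its space of invariants is $\Lambda^s\otimes Z$, and $\Lambda^s$ consists of the alternating linear combinations of products of traces. Invariant scalar cochains are closed. By classical invariant theory, restriction gives isomorphisms
\begin{equation}\label{classical}\Lambda^s\cong C^s(\LGL(N),\C)^{\LGL(N)}\cong H^s(\LGL(N),\C)\quad\text{for }N\geq s,\end{equation}
and $\Lambda$ is the exterior algebra on the alternations of the forms $\Tr(X_1\cdots X_{2j-1})$, $j\geq1$ (cf.\ \cite[Ch.~2, \S1]{Fu86}).

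\begin{propo}\label{prop:scalar}
For every trivial module $Z$, we have $H^*(\SB_1,Z)\cong\Lambda\otimes Z$, and $H^n(U_1(\SH),Z)=\{0\}$ for $n\geq1$.
\end{propo}

\begin{proof}
By \eqref{classical}, the map $\Lambda^s\otimes Z\to H^s(\LG,Z)$ is injective. The quotient complex $K_Z^s:=C^s(\LG,Z)/(\Lambda^s\otimes Z)$ therefore has cohomology $H^s(\LG,Z)/(\Lambda^s\otimes Z)$. We show that it is exact.

Restricting to $\LGL(N)$ and averaging over $U(N)$, we see that $\Lambda^s\otimes Z$ is a complemented subspace of $C^s(\LG,Z)$. By Corollary \ref{cor:contraction} iii) and the long exact sequence, $H^*(\LG,K_Z^s)=\{0\}$ for each $s$. So the double complex $C^r(\LG,K_Z^s)$ has zero total cohomology. For fixed $r$, exchanging the two sets of arguments identifies the complex $C^r(\LG,K_Z^\bullet)$ with $K^\bullet_{Z'}$, where $Z'$ is the Banach space $C^r(\LG,Z)$.

Suppose that $H^s(K_Z^\bullet)=\{0\}$ for all $s<m$ and all $Z$. Then the total cohomology in degree $m$ is the kernel of the map
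\[H^m(K_Z^\bullet)\to H^m\big(C^1(\LG,K_Z^\bullet)\big),\qquad[\omega]\mapsto[X\mapsto L_X\omega].\]
Every class on the left is represented by a cocycle $\omega\in C^m(\LG,Z)$, and then $L_X\omega=d\,i_X\omega$. So the map is zero, and $H^m(K_Z^\bullet)=\{0\}$. The first assertion follows by induction.

We now compare the spectral sequences \eqref{vanest} for $G$ and for its subgroup $U(N)$. By the first assertion, \eqref{classical} and \cite{Pa65}, restriction is an isomorphism on any given finite set of $E_2$-terms once $N$ is large. For fixed $n\geq1$ and large $N$, it follows that $H^n(G,Z)\cong H^n(U(N),Z)=\{0\}$.
\end{proof}

Let $I=\{1,\ldots,k\}$ with $k\geq1$. The modules $\ST_I^S$ form a complex
\[Q_I:\qquad\ST_I\longrightarrow\bigoplus_{|S|=1}\ST_I^S\longrightarrow\bigoplus_{|S|=2}\ST_I^S\longrightarrow\cdots\longrightarrow\ST_I^I\]
in degrees $0,\ldots,k$, whose differential is the alternating sum of the inclusions. The next lemma says that, for the purpose of cohomology, the action on this complex may be ignored.

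\begin{lem}\label{lem:cube}
The hypercohomology $H^n(G,Q_I)$ is isomorphic to the cohomology $H^n(Q_I)$ of the underlying complex of vector spaces.
\end{lem}

\begin{proof}
For $T\subseteq I$, let $Q[T]$ be the same complex with $G$ acting only in the slots from $T$. Proposition \ref{prop:scalar} gives $H^n(G,Q[\emptyset])\cong H^n(Q_I)$. So it suffices to compare $Q[T]$ with $Q[T\setminus\{i\}]$ for $i\in T$.

We have $Q_I\cong\Tot(Q'\hookrightarrow Q'')$, where $Q'$ collects the terms with $i\notin S$ and $Q''$ those with $i\in S$. A subscript $1$ will indicate the action in the slots from $T$, and a subscript $0$ the action in those from $T\setminus\{i\}$. Put
\[R:=\{(y_1,y_0)\in Q_1''\oplus Q_0'':\ y_1-y_0\in Q'\},\]
with norm $\|y_1-y_0\|_{Q'}+\|y_0\|_{Q''}$. By \eqref{smoothing}, the operator $g-\1$ in slot $i$ maps $Q''$ boundedly into $Q'$, and it depends norm-continuously on $g\in G$. Hence $R$ is a complex of modules.

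For $\nu=0,1$, consider the equivariant projection
\[\Tot(Q_1'\oplus Q_0'\hookrightarrow R)\longrightarrow\Tot(Q_\nu'\hookrightarrow Q_\nu'').\]
In each degree, it is a split surjection of Banach spaces. Its kernel is the total complex of the identity map of $Q_{1-\nu}'$, which is contractible. So both projections induce isomorphisms in hypercohomology. Their targets are $Q[T\setminus\{i\}]$ and $Q[T]$.
\end{proof}

\begin{theo}\label{thm:vanish}
Let $\ST_I$ be a Hilbert tensor product of $k\geq1$ factors, each equal to $\SH$ or $\SH^*$. Then
\[H^n(U_1(\SH),\ST_I)=\{0\}\quad\text{for }n\geq k.\]
If all factors are equal, then $H^n(U_1(\SH),\ST_I)\cong H^n(Q_I)$ for every $n$.
\end{theo}

\begin{proof}
Lemma \ref{lem:cube} gives a spectral sequence
\[E_1^{r,s}=\bigoplus_{|S|=r}H^s(G,\ST_I^S)\Longrightarrow H^{r+s}(Q_I).\]
If all factors are equal, then the columns $r\geq1$ vanish by Corollary \ref{cor:contraction} ii). This proves the second assertion.

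For the first, we use induction on $k$. Let $n\geq k$. The last differential of $Q_I$ is surjective, because $\ST_I^{I\setminus\{1\}}=\ST_I^I$. Hence $H^n(Q_I)=\{0\}$. The differentials leaving $E_1^{0,n}=H^n(G,\ST_I)$ take values in subquotients of $E_1^{r,s}$ with $1\leq r\leq k$ and $s=n+1-r$. By Corollary \ref{cor:contraction} i), this space is a sum of spaces $H^s(G,\ST_{I'})$ with $|I'|\leq k-r<s$. These vanish by induction, or by Proposition \ref{prop:scalar} if $I'=\emptyset$. Thus $H^n(G,\ST_I)=E_\infty^{0,n}=\{0\}$.
\end{proof}

\begin{propo}\label{prop:infinite}
If $\lambda$ is bounded and has infinite support, then $H^n(U_1(\SH),\SH_\lambda)=\{0\}$ for all $n$.
\end{propo}

\begin{proof}
Some value $c\neq0$ is taken by $\lambda$ at infinitely many indices $j_1<j_2<\cdots$. Put $z_N:=\frac1N\sum_{\alpha\leq N}e_{j_\alpha}\otimes e_{j_\alpha}^*$. Then $\|z_N\|_1=1$ and $\|[z_N,X]\|_1\leq\frac2N\|X\|_1$. The operators by which the $z_N$ act on $\SH_\lambda$ are uniformly bounded and converge to $c\1$ on every weight vector. Hence they converge strongly, and $L_{z_N}\omega\to c\,\omega$ pointwise for every cochain $\omega$.

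Let $h\omega$ be the pointwise weak limit of $i_{z_N}\omega$ along a free ultrafilter. Then $\|h\omega\|\leq\|\omega\|$, and \eqref{cartan} gives $dh+hd=c\1$. So $H^*(\LG,\SH_\lambda)=\{0\}$, and Lemma \ref{lem:transfer} applies.
\end{proof}

\section{Nontrivial cocycles for the highest weight representations of $U_p(\SH)$}\label{sec:nonvanish}

In this section, we show that the preceding vanishing results are sharp. Let $G=U_p(\SH)$ and $\LG=\SB_p$ with $1\leq p<\infty$.

A \textit{polynomial $n$-cocycle} is a continuous real polynomial map $f:\SB_p^n\to V$ which, evaluated at $(g_1-\1,\ldots,g_n-\1)$, defines a cocycle on $G$. We use the same letter for this cocycle. Let $\|f\|$ be the supremum of the polynomial on the product of the unit balls. A unitary $g$ acts on $\SH^*$ by its complex conjugate matrix, so its action on $\ST_I$ is a real polynomial in $g-\1$.

\begin{lem}\label{lem:open}
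Suppose that $H^n(G,V)=\{0\}$, and fix $m\in\N$. There is a constant $C$ such that every polynomial $n$-cocycle $f$ of polynomial degree at most $m$ satisfies $Df=db$ for some $b\in C^{n-1}(\LG,V)$ with $\|b\|\leq C\|f\|$.
\end{lem}

\begin{proof}
These cocycles form a Banach space on which $D$ is bounded. By \eqref{germ}, the Banach space $\{(f,b):Df=db\}$ projects onto it. Now apply the Open Mapping Theorem.
\end{proof}

Let $1\leq k:=|\lambda|<\infty$, and write $\SH_\lambda=P_\lambda\ST_I$ with $I=\{1,\ldots,k\}$, as in Section \ref{sec:hw}. Choose mutually orthogonal $N$-dimensional subspaces $F_1,\ldots,F_k$ of $\SH$. Let $F_i'\subseteq\SH_i$ be $F_i$ or its dual, and let $(u_{i\alpha})_{\alpha\leq N}$ be an orthonormal basis of $F'_i$. On
\[F:=F_1'\otimes\cdots\otimes F_k'\subseteq\ST_I,\]
the subalgebra $\LGL(F_i)\subseteq\LG$ acts only in slot $i$. Every nontrivial element of $\Gamma$ maps $F$ into $F^\perp$, so
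\begin{equation}\label{schur}\langle P_\lambda x,y\rangle=c_\lambda\langle x,y\rangle\quad\text{for }x,y\in F.\end{equation}
In what follows, $C$ denotes various constants that do not depend on $N$. The next lemma is a standard estimate of Kahane--Salem--Zygmund type.

\begin{lem}\label{lem:random}
If $1\leq n<k$, there is a unit vector $a\in F$ with $\|a\|_S\leq CN^{-n/2}$ for all $S\subseteq I$ with $|S|=n$.
\end{lem}

\begin{proof}
Give $a$ independent random coordinates $\pm N^{-k/2}$. The number $\|a\|_S$ is the norm of a multilinear form on $n$ spaces of dimension $N$ and one space of dimension $N^{k-n}\geq N$. It is at most twice the maximum over a product of $\frac1{2(n+1)}$-nets in the unit spheres. This product can be chosen with at most $\exp(CN^{k-n})$ points. By Hoeffding's inequality, the modulus at any one point exceeds $t$ with probability at most $4\exp(-N^kt^2/4)$. Take for $t$ a sufficiently large multiple of $N^{-n/2}$, and sum these probabilities over all points and all $S$.
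\end{proof}

\begin{propo}\label{prop:nonone}
If $1\leq n<|\lambda|<\infty$, then $H^n(U_1(\SH),\SH_\lambda)\neq\{0\}$.
\end{propo}

\begin{proof}
Regard $\ST_I$ as the tensor product of the $n$ modules $\SH_1,\ldots,\SH_{n-1},\ST_{\{n,\ldots,k\}}$. With $a$ as in Lemma \ref{lem:random}, put
\[f(g_1,\ldots,g_n):=P_\lambda\big[(g_1-\1)\otimes g_1(g_2-\1)\otimes\cdots\otimes g_1\cdots g_{n-1}(g_n-\1)\big]a.\]
This is a cocycle, since it is the image under $P_\lambda$ of a sum of cup products of 1-coboundaries. On $\ST_{\{n,\ldots,k\}}$, we expand $g_n-\1$ as a telescoping sum over the slots. Every resulting term has a trace class factor in $n$ different slots. By \eqref{smoothing}, $f$ is thus a polynomial cocycle with $\|f\|\leq CN^{-n/2}$, and its degree is bounded independently of $N$.

Suppose that the cohomology vanishes. Lemma \ref{lem:open} then gives $Df=db$ with $\|b\|\leq CN^{-n/2}$.

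For $i\leq n$, let $X_{i\alpha}\in\LGL(F_i)$ be the element which acts on $F_i'$ as $\langle\cdot,u_{i\alpha}\rangle u_{i1}$. It has trace norm $1$, and $\sum_\alpha X_{i\alpha}^*X_{i\alpha}=\1$ as operators on $F$. Elements with different indices $i$ commute. For a multi-index $\beta=(\beta_1,\ldots,\beta_n)$, put $a_\beta:=X_{1\beta_1}\cdots X_{n\beta_n}a$, where the factors act successively on $F$. Define
\[\ell(\omega):=\sum_\beta\big\langle\omega(X_{1\beta_1},\ldots,X_{n\beta_n}),a_\beta\big\rangle\quad\text{for }\omega\in C^n(\LG,\SH_\lambda).\]
Only the identity permutation contributes to $Df(X_{1\beta_1},\ldots,X_{n\beta_n})$, and the value is $P_\lambda a_\beta$. By \eqref{schur},
\[\ell(Df)=c_\lambda\sum_\beta\|a_\beta\|^2=c_\lambda.\]

On the other hand, the bracket terms in $\ell(db)$ vanish. In the term where $X_{i\beta_i}$ acts on a value of $b$, we move it to the other side of the scalar product and sum over $\beta_i$. This gives
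\[\ell(db)=\sum_{i=1}^n(-1)^{i-1}\sum_{\beta'}\big\langle b\big((X_{j\beta_j})_{j\neq i}\big),a_{\beta'}\big\rangle,\]
where $\beta'=(\beta_j)_{j\neq i}$ and $a_{\beta'}:=\prod_{j\neq i}X_{j\beta_j}\,a$. The inner sum has $N^{n-1}$ terms, and $\sum_{\beta'}\|a_{\beta'}\|^2=1$. The Cauchy--Schwarz inequality now yields
\[c_\lambda=|\ell(db)|\leq nN^{(n-1)/2}\|b\|\leq CN^{-1/2}.\]
This is impossible for large $N$.
\end{proof}

The vectors $v$ in the following proof are finite versions of the diagonal tensors used in \cite[Section 7]{HN16}.

\begin{propo}\label{prop:nonp}
If $1<p<\infty$, $n\geq2$, and $|\lambda|$ is finite and different from $1$, then $H^n(U_p(\SH),\SH_\lambda)\neq\{0\}$.
\end{propo}

\begin{proof}
If $\lambda=0$, put $v:=1$. Otherwise, put
\[a:=N^{-1/2}\sum_{\alpha\leq N}u_{1\alpha}\otimes\cdots\otimes u_{k\alpha},\qquad v:=c_\lambda^{-1/2}P_\lambda a.\]
By \eqref{schur}, $v$ is a unit vector. As $k\geq2$, every $A\in\SB_p(\SH_i)$ satisfies
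\[\|A_ia\|^2=\frac1N\sum_\alpha\|Au_{i\alpha}\|^2\leq N^{-\min(1,2/p)}\|A\|_p^2.\]
Telescoping shows that the polynomial $\delta v(g)=gv-v$ has norm tending to $0$ as $N\to\infty$.

Choose mutually orthogonal projections $\Pi_j,\Pi_j'$ of rank $N$, for $1\leq j<n$. If $\lambda\neq0$, we take their ranges orthogonal to all $F_i$. With $\frac1p+\frac1q=1$, define scalar cochains
\[\varphi_j(g):=N^{-1/q}\Tr(\Pi_j(g-\1)),\quad\text{so that}\quad\delta\varphi_j(g,g')=-N^{-1/q}\Tr(\Pi_j(g-\1)(g'-\1)).\]
By H\"older's inequality, these polynomials satisfy $\|\varphi_j\|\leq1$ and $\|\delta\varphi_j\|\leq N^{-\min(1/p,1/q)}$. Put
\[w(g_1,\ldots,g_{n-1}):=\varphi_1(g_1)\cdots\varphi_{n-1}(g_{n-1})\,v.\]
By the Leibniz rule for cup products, every term of $\delta w$ contains either $\delta v$ or one of the $\delta\varphi_j$. So $\delta w$ is given by a polynomial cocycle of bounded degree whose norm tends to $0$.

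Suppose that the cohomology vanishes. By Lemma \ref{lem:open}, there are cochains $b$ with $\|b\|\to0$ such that $Dw-b$ is a cocycle. Let $\mathfrak s$ be the direct sum of the Lie algebras $\LGL((\Pi_j+\Pi_j')\SH)$. It is self-adjoint and annihilates $v$. Hence $\eta:=\langle(Dw-b)(\cdot),v\rangle$ restricts to a scalar cocycle on $\mathfrak s$.

Put $z_j:=N^{-1/p}(\Pi_j-\Pi_j')$, so that $\|z_j\|_p\leq2$. We can write $z_1=[x,y]$ with $x,y$ in the first summand of $\mathfrak s$. Therefore
\[0=d\eta(x,y,z_2,\ldots,z_{n-1})=-\eta(z_1,\ldots,z_{n-1}).\]
But $(D\varphi_i(z_j))_{i,j}$ is the identity matrix, so $Dw(z_1,\ldots,z_{n-1})=v$. We conclude that
\[1=\langle b(z_1,\ldots,z_{n-1}),v\rangle\leq2^{n-1}\|b\|,\]
which contradicts $\|b\|\to0$.
\end{proof}

We can now assemble the classification.

\begin{theo}\label{thm:main}
Let $n\geq1$ and $\lambda\in\Z^\N$.
\begin{enumerate}[i)]
\item If $\lambda$ is bounded, then
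\[H^n(U_1(\SH),\SH_\lambda)\neq\{0\}\quad\Longleftrightarrow\quad n<|\lambda|<\infty.\]
\item If $1<p<\infty$ and $|\lambda|<\infty$, then
\[H^n(U_p(\SH),\SH_\lambda)=\{0\}\quad\Longleftrightarrow\quad|\lambda|=1\ \text{ or }\ (\lambda=0\text{ and }n=1).\]
\end{enumerate}
\end{theo}

\begin{proof}
In i), nonvanishing is Proposition \ref{prop:nonone}. Vanishing follows from Proposition \ref{prop:scalar} if $\lambda=0$, and from Proposition \ref{prop:infinite} if $|\lambda|=\infty$. For $1\leq|\lambda|\leq n$, it follows from Theorem \ref{thm:vanish}, because $\SH_\lambda$ is a direct summand of $\ST_I$.

In ii), the case $n=1$ is \cite[Thm.~7.7]{HN16}, which states that the first cohomology vanishes exactly for $|\lambda|\leq1$. For $n\geq2$, combine Corollary \ref{cor:contraction} ii) with Proposition \ref{prop:nonp}.
\end{proof}

\appendix

\section{From Lie algebra cohomology to group cohomology}\label{sec:app}

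The spectral sequence below is a form of van Est's theorem and is classical in finite dimensions. The Banach--Lie groups considered here need not admit smooth partitions of unity, so we include a proof which does not use them. It adapts the method of \cite{Bo73}.

\begin{theo}\label{thm:ss}
Let $V$ be a module of a connected Banach--Lie group $G$. There is a first quadrant spectral sequence, natural in the pair $(G,V)$, of the form
\[E_2^{r,s}=H^r_{\sing}\big(BG,H^s(\LG,V)\big)\Longrightarrow H^{r+s}(G,V).\]
Here $H^s(\LG,V)$ is regarded as a discrete group of constant coefficients.
\end{theo}

\begin{proof}
Let $\SA^q$ be the sheaf on $BG_\bullet$ whose sections over $O\subseteq BG_r$ are the smooth equivariant $V$-valued $q$-forms on $\kappa^{-1}(O)$. The exterior derivative makes $\SA^\bullet$ a complex with $\SA^0=\SV$. We compute its hypercohomology in two ways.

First, we show that $H^*(BG_\bullet,\SA^q)=\{0\}$ for $q\geq1$. Left translation identifies the tangent bundle of $EG_r$ with $EG_r\times\LG^{r+1}$. The group $G$ acts trivially on the second factor, and the simplicial maps omit or repeat coordinates in both factors. Every monotone map $\sigma:\{0,\ldots,r\}\to\{0,1\}$ defines a bundle endomorphism
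\[(X_0,\ldots,X_r)\mapsto(\sigma(0)X_0,\ldots,\sigma(r)X_r).\]
These endomorphisms commute with $G$ and form a simplicial homotopy from the zero endomorphism to the identity, over the identity of $EG_\bullet$. We let them act on the arguments of $q$-forms. For each $j$, we obtain a cosimplicial homotopy between zero and the identity on the cosimplicial group $r\mapsto H^j(BG_r,\SA^q)$. So the $E_2$-term of \eqref{simplicial} for $\SA^q$ vanishes, as required. Consequently, the projection $\SA^\bullet\to\SA^0$ induces an isomorphism
\[H^*(BG_\bullet,\SA^\bullet)\cong H^*(G,V).\]

Second, we determine the cohomology sheaves of $\SA^\bullet$. Let $O\subseteq BG_r$ be an open set diffeomorphic to a ball. Then $\kappa^{-1}(O)$ is equivariantly diffeomorphic to $G\times O$. For $x\in\kappa^{-1}(O)$, pulling back along $g\mapsto gx$ maps $\SA^\bullet(O)$ to the complex of equivariant forms on $G$, which is $C^\bullet(\LG,V)$. This map is a homotopy equivalence by the Poincar\'e Lemma in the variable from $O$, since the homotopy operator preserves equivariant forms.

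As $\kappa^{-1}(O)$ is connected, any two choices of $x$ give equivariantly homotopic orbit maps. The resulting isomorphism $H^s(\SA^\bullet(O))\cong H^s(\LG,V)$ is therefore independent of $x$. It is compatible with restrictions and with the simplicial maps, since the latter are $G$-equivariant. Hence the $s$th cohomology sheaf of $\SA^\bullet$ is the constant sheaf with stalk $H^s(\LG,V)$.

The spaces $BG_r$ are metrizable and locally contractible, so the cohomology of $BG_\bullet$ with constant coefficients is the singular cohomology of $BG$. The hypercohomology spectral sequence of $\SA^\bullet$ thus has the stated form. Naturality follows by pulling back forms.
\end{proof}

\end{document}
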